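\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\cone}{\mathcal{C}}

\title[Tangential touch by reflection]{Tangential touch in a two-dimensional semilinear free boundary problem: a proof by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider minimizers of
\[
\int_{B_1^+}\big(|\nabla u|^2+2\lambda^+(u^+)^p+2\lambda^-(u^-)^p\big)\,dx,\qquad 0<p<1,
\]
that vanish on the flat side of the half disc $B_1^+\subset\R^2$. Bazarganzadeh and Lindgren showed that the free boundary is uniformly $C^1$ up to that side. We give a short proof of their theorem, based on comparing a minimizer with its mirror image in a tilted line. The proof uses no regularity theory for free boundaries and no $C^{1,\alpha}$ estimate at the fixed boundary.
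\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem setting}
Fix $0<p<1$ and $\lambda^\pm>0$. All constants may depend on these three numbers. We write $t^\pm=\max\{\pm t,0\}$ and
\[
F(t)=\lambda^+(t^+)^p+\lambda^-(t^-)^p,\qquad \beta=\frac{2}{2-p}\in(1,2).
\]
Let $B_r(z)$ be the open disc in $\R^2$ with center $z$ and radius $r$, and put $B_r=B_r(0)$, $B_r^+=B_r\cap\{x_1>0\}$ and $\Pi=\{x_1=0\}$. Our subject is a function $u\in W^{1,2}(B_1^+)$ that vanishes on $\Pi$ and minimizes
\begin{equation}\label{eq:E}
\int_{B_1^+}\big(|\nabla u|^2+2F(u)\big)\,dx
\end{equation}
among functions with the same boundary values. Extended by zero to $B_1$, it is continuous (see Section~\ref{sec:reg}). Its \emph{free boundary} is
\[
\Gamma=\Gamma(u)=B_1\cap\big(\pa\{u>0\}\cup\pa\{u<0\}\big).
\]

\begin{definition}
The class $P_1(M)$ consists of the minimizers $u$ of \eqref{eq:E} that vanish on $\Pi$ and satisfy $|u|\le M$ and $0\in\Gamma(u)$.
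\end{definition}

We prove the main theorem of Bazarganzadeh and Lindgren \cite{BL} in the following form.

\begin{theorem}\label{thm:main}
There are $r_0>0$ and a modulus of continuity $\omega$, depending only on $M$, with the following property. If $u\in P_1(M)$, then $u$ does not change sign in $Q=(-r_0,r_0)^2$, and
\[
\{u\neq0\}\cap Q=\{x\in Q: x_1>g(x_2)\},\qquad \Gamma\cap Q=\{x\in Q:x_1=g(x_2)\},
\]
where $g\ge0$ is a $C^1$ function with $g(0)=g'(0)=0$ and $|g'(s)-g'(t)|\le\omega(|s-t|)$.
\end{theorem}

\begin{remark}
The set $\Gamma$ may contain segments of $\Pi$. If one prefers to call only the closure of $\Gamma\setminus\Pi$ the free boundary, then it is the part of the same graph that lies over the closure of $\{g>0\}$.
\end{remark}

\subsection{Known results}
Interior regularity of minimizers goes back to Phillips \cite{Ph} and to Giaquinta and Giusti \cite{GG}. Interior regularity of planar free boundaries is due to Alt and Phillips \cite{AP} for one phase, and to Lindgren and Petrosyan \cite{LP} for two. Tangential touch was established for $p=1$ in \cite{AMM} and for $p=0$ in \cite{KKS}. More recently, Wang and Yu \cite{WY} obtained it for non-negative solutions of fully nonlinear equations with $1<p<2$. Their method does not cover $p<1$.

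The only earlier proof of Theorem~\ref{thm:main} that we know is the one in \cite{BL}. It develops $C^{1,\alpha}$ estimates up to $\Pi$ by a Campanato iteration and derives a uniform growth bound. It then classifies global minimizers in shifted half-planes, without assuming homogeneity, by means of Weiss's formula and results of \cite{LP}. Finally it combines this classification with the free boundary regularity theorem of \cite{AP}.

We need neither the boundary $C^{1,\alpha}$ estimates, nor the uniform growth bound, nor this classification, nor any result of \cite{AP,LP}. The reason is the following observation. Suppose that a non-negative minimizer is close to an increasing function of one variable, and cut a disc along a diameter that crosses the free boundary almost at a right angle. The two ends of the diameter are far from the free boundary. Because of this, the minimizer and its mirror image are ordered on the boundary of a half disc, and minimality orders them inside. This gives exact monotonicity in a cone of directions of opening almost $\pi$, both on $\Pi$ and away from it.

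Reflection in tilted lines is a known tool for semilinear equations in a half-plane; see Berestycki, Caffarelli and Nirenberg \cite{BCN}, Damascelli and Sciunzi \cite{DS}, and Farina and Sciunzi \cite{FS}. Here it is applied locally at a free boundary, and the classical exchange of minimum and maximum replaces the continuous motion of the line. Passing from cones of monotonicity to a $C^1$ graph is standard for obstacle problems \cite{PSU}. The tools of Section~\ref{sec:tools} are known or are variants of known arguments, and they are credited and proved there. Apart from textbook facts, the only result we quote is the interior estimate in Theorem~\ref{thm:GG}.

\subsection{Organization of the paper}
\begin{itemize}
\item Section~\ref{sec:not} fixes a notation that covers interior and boundary points at once.
\item Section~\ref{sec:reg} deduces compactness from the interior estimate.
\item Section~\ref{sec:tools} reduces the problem to one phase and finds a one-dimensional blow-up at each free boundary point.
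\item Section~\ref{sec:refl} contains the reflection argument.
\item Section~\ref{sec:main} concludes the proof of Theorem~\ref{thm:main}.
\end{itemize}

\section{Minimizers and their rescalings}\label{sec:not}
For $0\le\mu\le1$ and a bounded open set $D$, let
\[
E_\mu(u;D)=\int_D\big(|\nabla u|^2+2\mu F(u)\big)\,dx .
\]
The letter $H$ always denotes either $\R^2$ or the half-plane $\{x_1>0\}$.

\begin{definition}
A bounded function $u\in W^{1,2}(D)$ is a \emph{$\mu$-minimizer in $D$} if $E_\mu(u;D)\le E_\mu(u+\varphi;D)$ for all $\varphi\in W^{1,2}_0(D)$. When we speak of a $\mu$-minimizer in $B_R\cap H$, in particular in $B_R^+$, we also require that $u\in W^{1,2}(B_R)$ and $u=0$ outside $H$. A \emph{minimizer} is a $1$-minimizer.
\end{definition}

If $u$ is a minimizer and $s\ge r^\beta$, then
\begin{equation}\label{eq:scale}
x\mapsto \frac{u(z+rx)}{s}\quad\text{is a $\mu$-minimizer, with }\mu=\Big(\frac{r^\beta}{s}\Big)^{2-p},
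\end{equation}
in the rescaled domain. When we rescale a minimizer in $B_R^+$ with $r$ small, we take $H=\{x_1>0\}$ if $z\in\Pi$ and $H=\R^2$ if $z_1>0$.

\section{Regularity}\label{sec:reg}
The following interior estimate is due to Giaquinta and Giusti \cite{GG}. A version that displays the parameter $\mu$ is in \cite[Section~3]{AU}.

\begin{theorem}\label{thm:GG}
If $u$ is a $\mu$-minimizer in the full disc $B_1$ and $|u|\le M$, then $\|u\|_{C^{1,\alpha}(B_{1/2})}\le C$, where $\alpha>0$ and $C$ depend only on $M$.
\end{theorem}

In particular, on the open set $\{u\ne0\}$ a $\mu$-minimizer is smooth and solves
\begin{equation}\label{eq:EL}
\Delta u=\mu F'(u).
\end{equation}

\begin{lemma}[Compactness]\label{lem:comp}
Let $R'<R$.
\begin{enumerate}
\item If $u$ is a $\mu$-minimizer in $B_R\cap H$ and $|u|\le M$, then $u^\pm$ are continuous and subharmonic in $B_R$, and $\int_{B_{R'}}|\nabla u|^2\le C(M,R,R')$.
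\item Let $u_j$ be uniformly bounded $\mu_j$-minimizers in $B_R\cap H$, with $\mu_j\to\mu$. Then a subsequence converges locally uniformly in $B_R$ and in $C^1_{\rm loc}(B_R\cap H)$. The limit is a $\mu$-minimizer in $B_{R'}\cap H$.
\end{enumerate}
\end{lemma}

\begin{proof}
A continuous non-negative function that is subharmonic where it is positive is subharmonic. So $u^\pm$ are subharmonic in $B_R\cap H$, by \eqref{eq:EL}. If $H$ is the half-plane, it follows that they lie below the harmonic functions in $B_R^+$ with the same boundary values. These are bounded by $M$ and extend harmonically to $B_R$ by odd reflection. Hence
\begin{equation}\label{eq:lin}
|u|\le C(M,R,R')\,x_1\quad\text{in }B_{R'}^+.
\end{equation}
Thus $u^\pm$ are continuous, and therefore subharmonic, in all of $B_R$. The gradient bound is Caccioppoli's inequality.

The convergence in (2) follows from Theorem~\ref{thm:GG} and \eqref{eq:lin}, and the limit is in $W^{1,2}(B_{R'})$ by (1). For $\varphi\in C_c^\infty(B_{R'}\cap H)$, the inequality between the energies of $u_j$ and $u_j+\varphi$ on the support of $\varphi$ passes to the limit. General $\varphi$ follow by density.
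\end{proof}

\section{Technical tools}\label{sec:tools}
On circles centered at the origin, $\pa_r$ and $\pa_\tau$ denote the normal and the tangential derivative.

\subsection{Non-degeneracy}
We begin with the usual maximum principle argument, as in \cite{LP,BL}.

\begin{lemma}\label{lem:nondeg}
Let $u$ be a minimizer in $B_R\cap H$. If $z\in\overline{\{u>0\}}$ and $\overline{B_r(z)}\subset B_R$, then $\sup_{B_r(z)}u\ge cr^\beta$, where $c=c(p,\lambda^\pm)>0$. The same holds for $-u$.
\end{lemma}

\begin{proof}
By continuity we may assume that $u(z)>0$. In $\{u>0\}$, equation \eqref{eq:EL} gives $\Delta(u^{2-p})\ge p(2-p)\lambda^+=:4a$. So $u^{2-p}-a|x-z|^2$ is subharmonic in $\{u>0\}\cap B_r(z)$. It is positive at $z$ and non-positive where $u=0$. Hence it is positive somewhere on $\pa B_r(z)$.
\end{proof}

Consequently, for minimizers $u_j$ that converge to $u$ locally uniformly in $B_R$,
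\begin{equation}\label{eq:stable}
z_j\in\overline{\{u_j>0\}},\quad z_j\to z\in B_R\quad\Longrightarrow\quad z\in\overline{\{u>0\}}.
\end{equation}

\subsection{Reduction to one phase}
The next proof is the Carleman-type computation behind the planar formula of Alt, Caffarelli and Friedman \cite{ACF}, carried out in a half disc. A similar idea keeps two-phase points off the fixed boundary in shape optimization \cite{BV}.

\begin{lemma}\label{lem:onephase}
There is $R=R(M)\in(0,1)$ such that no $u\in P_1(M)$ changes sign in $B_R$.
\end{lemma}

\begin{proof}
Suppose that $u$ takes both signs in $B_r$, where $r<1/6$, and put $J_\pm(t)=\int_{B_t}|\nabla u^\pm|^2$. We apply Lemma~\ref{lem:nondeg}, the mean value inequality, and Poincar\'e's inequality for functions that vanish on half of a disc:
\[
cr^{2\beta}\le\sup_{B_{2r}}(u^\pm)^2\le \frac{C}{r^2}\int_{B_{3r}}(u^\pm)^2\le CJ_\pm(3r).
\]
For $3r<t<1/2$, let $\ell_\pm(t)$ be the length of $\{\pm u>0\}\cap\pa B_t$. Then $\ell_++\ell_-\le\pi t$, and $\ell_\pm>0$ by the maximum principle. Subharmonicity and Wirtinger's inequality give, for almost every $t$,
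\[
J_\pm(t)\le\int_{\pa B_t}u^\pm\,\pa_ru^\pm
\le\frac{\ell_\pm}{\pi}\|\pa_\tau u^\pm\|_{L^2(\pa B_t)}\|\pa_ru^\pm\|_{L^2(\pa B_t)}
\le\frac{\ell_\pm}{2\pi}J_\pm'(t).
\]
Hence $(\log (J_+J_-))'\ge2\pi(1/\ell_++1/\ell_-)\ge8/t$. Integrating and using Lemma~\ref{lem:comp}, we get
\[
cr^{4\beta}\le J_+(3r)J_-(3r)\le(6r)^8J_+(\tfrac12)J_-(\tfrac12)\le C(M)r^8 .
\]
Since $\beta<2$, this bounds $r$ from below.
\end{proof}

Replacing $u$ by $-u$ only exchanges $\lambda^+$ and $\lambda^-$. From now on we therefore consider non-negative minimizers, and we write $\lambda=\lambda^+$.

\subsection{Monotonicity formula}
We need one consequence of Weiss's formula. We derive it by his method of homogeneous competitors \cite{W}.

\begin{lemma}\label{lem:weiss}
Let $u$ be a minimizer in $B_R\cap H$ with $0\le u\le C|x|^\beta$. Then
\begin{equation}\label{eq:weiss}
\int_{B_{R/2}}\frac{(x\cdot\nabla u-\beta u)^2}{|x|^{2\beta+2}}\,dx<\infty .
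\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal E(r)=E_1(u;B_r)$. For almost every $r$, the $\beta$-homogeneous extension of $u|_{\pa B_r}$ is a competitor for $u$ in $B_r\cap H$. Its energy density is homogeneous of degree $2\beta-2=p\beta$. Therefore
\[
\frac{2\beta}{r}\mathcal E(r)\le\int_{\pa B_r}\Big((\pa_\tau u)^2+\frac{\beta^2u^2}{r^2}+2F(u)\Big)
=\mathcal E'(r)-\int_{\pa B_r}\Big((\pa_ru)^2-\frac{\beta^2u^2}{r^2}\Big).
\]
So the locally absolutely continuous function $W(r)=r^{-2\beta}\mathcal E(r)-\beta r^{-2\beta-1}\int_{\pa B_r}u^2$ satisfies
\begin{align*}
r^{2\beta}W'(r)&=\mathcal E'(r)-\frac{2\beta}{r}\mathcal E(r)-\frac{2\beta}{r}\int_{\pa B_r}u\Big(\pa_ru-\frac{\beta u}{r}\Big)\\
&\ge\int_{\pa B_r}\Big(\pa_ru-\frac{\beta u}{r}\Big)^2 .
\end{align*}
The growth assumption bounds $W$ from below, and integration in $r$ gives \eqref{eq:weiss}.
\end{proof}

\subsection{Homogeneous minimizers and blow-ups}
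The following classification is known \cite{AP,LP,BL}. We include a direct proof.

\begin{lemma}\label{lem:homog}
Let $U=r^\beta\phi(\theta)\ge0$ be a minimizer in $B_R\cap H$ for every $R$, and let $U\not\equiv0$. Then $U=m((x\cdot\nu)^+)^\beta$ for some $m>0$ and some unit vector $\nu$. If $H$ is the half-plane, then $\nu=e_1$.
\end{lemma}

\begin{proof}
\textbf{Step 1: the set $\{U=0\}$ has positive measure.} Otherwise $H=\R^2$ and $U>0$ almost everywhere. Take $0\le\eta\in C_c^\infty(\R^2)$ with $\eta(0)>0$. The measure $\Delta U$ is non-negative and equals $F'(U)$ on $\{U>0\}$, so $\int\nabla U\cdot\nabla\eta\le-\int F'(U)\eta$. Comparing $U$ with $U+t\eta$ for $t>0$, we obtain
\[
\int|\nabla\eta|^2\ge\frac{2}{t^2}\int\big(F(U)+tF'(U)\eta-F(U+t\eta)\big).
\]
The last integrand is non-negative, because $F$ is concave on $(0,\infty)$. Letting $t\to0$ and using Fatou's lemma and $U\le C|x|^\beta$, we reach the contradiction
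\[
\int|\nabla\eta|^2\ge\lambda p(1-p)\int U^{p-2}\eta^2\ge c\int\frac{\eta^2}{|x|^2}=\infty .
\]

\noindent\textbf{Step 2: the arcs where $\phi>0$.} By Step~1, each component $I$ of $\{\phi>0\}$ is an arc, and $\phi$ vanishes at its ends. On $I$ we have $\phi''+\beta^2\phi=\lambda p\phi^{p-1}$, and hence
\[
(\phi')^2=\kappa+2\lambda\phi^p-\beta^2\phi^2
\]
for a constant $\kappa$. This constant is the limit of $(\phi')^2$ at either end of $I$, so $\kappa\ge0$. The right-hand side then vanishes for exactly one positive value $\phi=m$, and $\phi''<0$ at that value. Thus $\phi$ increases from $0$ to $m$ and then decreases to $0$. Writing $\phi=mt$ and using $2\lambda m^p=\beta^2m^2-\kappa$, we find
\[
|I|=2\int_0^1\frac{dt}{\sqrt{\beta^2(t^p-t^2)+\kappa m^{-2}(1-t^p)}}\le\frac2\beta\int_0^1\frac{dt}{\sqrt{t^p-t^2}}=\pi ,
\]
where the last integral is computed by setting $t=\cos^\beta\sigma$. So $|I|=\pi$ if and only if $\kappa=0$.

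If an end of $I$ lies in $H$, then $\nabla U=0$ there, since $U\ge0$ is $C^1$ in $H$. This gives $\kappa=0$. Otherwise both ends lie on $\Pi$, and $|I|=\pi$. In either case $\kappa=0$ and $|I|=\pi$, and the same substitution gives $\phi=m\cos^\beta(\theta-\theta_0)$ on $I$. By Step~1 there is no room for a second arc. If $H$ is the half-plane, then $I\subset H$ forces $\theta_0=0$.
\end{proof}

A linear blow-up will serve us as well as one of degree $\beta$. For this reason the normalization by the supremum, which is used in \cite{CKS,BL} to prove growth estimates, needs no control of the gradient on $\Pi$ here.

\begin{proposition}[Blow-ups]\label{prop:blowup}
Let $u\ge0$ be a minimizer in $B_R^+$ and let $z\in B_R\cap\pa\{u>0\}$. There are $r_k\to0$ and $s_k\ge r_k^\beta$ such that $u(z+r_kx)/s_k$ converges locally uniformly in $\R^2$ to a function
\begin{equation}\label{eq:U}
U(x)=m((x\cdot\nu)^+)^\gamma,\qquad m>0,\quad|\nu|=1,\quad\gamma\in\{1,\beta\}.
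\end{equation}
If $z\in\Pi$, then $\nu=e_1$. If $z\notin\Pi$, then $s_k=r_k^\beta$.
\end{proposition}

\begin{proof}
After a translation, $z=0$ and $u$ is a minimizer in $B_{2d}\cap H$ for some $d>0$. Let $S(r)=r^{-\beta}\sup_{B_r}u$ for $0<r\le d$.

\noindent\textbf{Case 1: $S$ is bounded.} Take $r_k\to0$ and $s_k=r_k^\beta$. By Lemma~\ref{lem:comp}, a subsequence of the rescalings converges to a minimizer $U$, and $U\not\equiv0$ by Lemma~\ref{lem:nondeg}. The integral in \eqref{eq:weiss}, taken for the $k$th rescaling over a fixed disc $B_L$, equals the same integral for $u$ over $B_{Lr_k}$. So it tends to zero. Hence $x\cdot\nabla U=\beta U$ in $H$, and Lemma~\ref{lem:homog} applies.

\noindent\textbf{Case 2: $S$ is unbounded.} Let $r_k$ maximize $S$ on $[d/k,d]$, and let $s_k=\sup_{B_{r_k}}u$. Then $s_k/r_k^\beta\to\infty$ and $r_k\to0$. The rescalings have supremum $1$ on $B_1$, and supremum at most $L^\beta$ on $B_L$ for $1\le L\le d/r_k$. By \eqref{eq:scale} they are $\mu_k$-minimizers with $\mu_k\to0$. So a subsequence converges to a continuous $U\ge0$ that is harmonic in $H$, vanishes outside $H$, and satisfies $U(0)=0$ and $\sup_{B_1}U=1$. The strong minimum principle rules out $H=\R^2$, so $z\in\Pi$. The odd reflection of $U|_H$ is an entire harmonic function with growth of order at most $\beta<2$. It is therefore linear, and $U=x_1^+$.
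\end{proof}

\section{Reflection}\label{sec:refl}
The energy is not convex, but minimizers can still be compared on subdomains.

\begin{lemma}[Comparison]\label{lem:compare}
Let $u\ge0$ be a $\mu$-minimizer in $B_R\cap H$, and let $D\subset H$ be open with $\overline D\subset B_R$. Let $v\in C(\overline D)$ be a non-negative $\mu$-minimizer in $D$. If $u\le v$ on $\pa D$, then $u\le v$ in $D$.
\end{lemma}

\begin{proof}
We have $(u-v)^+\in W_0^{1,2}(D)$ and
\[
E_\mu(\min\{u,v\};D)+E_\mu(\max\{u,v\};D)=E_\mu(u;D)+E_\mu(v;D).
\]
The maximum is a competitor for $v$, so the minimum has no more energy than $u$. Let $w=\min\{u,v\}$ in $D$ and $w=u$ elsewhere. Then $w$ is also a $\mu$-minimizer in $B_R\cap H$, and $0\le w\le u$.

Near a point where $w=u>0$, both functions solve \eqref{eq:EL}. Since $F'$ decreases on $(0,\infty)$, the function $u-w\ge0$ is superharmonic there, so it vanishes near that point. Thus $\{w=u\}$ is relatively open and closed in $\{u>0\}$. No component of $\{u>0\}$ is contained in $D$, since the subharmonic function $u$ would vanish on its boundary. So every component contains a point where $w=u$, and therefore $w\equiv u$.
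\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}[Reflection]\label{lem:reflect}
Let $v_k\ge0$ be $\mu_k$-minimizers in $B_3\cap H$ that converge uniformly in $B_3$ to a function $U$ of the form \eqref{eq:U}. Assume that $\nu=e_1$ if $H$ is the half-plane, and that $\mu_k=1$ if $H=\R^2$. Let $e$ be a unit vector with $0<e\cdot\nu\le1/2$. Then, for all large $k$, the function $v_k$ is non-decreasing in the direction $e$ in $B_{1/2}$.
\end{lemma}

\begin{proof}
\textbf{Step 1: ordering on half circles.} We claim that, for all large $k$,
\begin{equation}\label{eq:arc}
v_k(y)\le v_k(y+2te)\quad\text{whenever } x\in B_{1/2},\ |y-x|=1,\ t=(x-y)\cdot e>0 .
\end{equation}
Note that $y+2te\in\pa B_1(x)$ is the mirror image of $y$ in the line through $x$ orthogonal to $e$.

Suppose that \eqref{eq:arc} fails along a subsequence, at $(x^k,y^k,t_k)\to(x,y,t)$. Then $v_k(y^k)>0$, and hence $y\cdot\nu\ge0$. This is clear if $H$ is the half-plane, and it follows from \eqref{eq:stable} if $H=\R^2$. We also have $U(y)\ge U(y+2te)$. Since $e\cdot\nu>0$, this forces $t=0$. So $y-x$ is a unit vector orthogonal to $e$. As we are in the plane,
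\[
|y\cdot\nu|\ge\sqrt{1-(e\cdot\nu)^2}-|x|\ge\frac{\sqrt3-1}{2}.
\]
Thus $y\cdot\nu>0$. Hence $\pa_eU(y)>0$, and $v_k\to U$ in $C^1$ near $y$ by Theorem~\ref{thm:GG}. For large $k$ it follows that $\pa_ev_k>0$ on the segment from $y^k$ to $y^k+2t_ke$. This contradicts the failure of \eqref{eq:arc}.

\noindent\textbf{Step 2: ordering in half discs.} Fix $k$ for which \eqref{eq:arc} holds, and fix $x\in B_{1/2}$. Put
\[
D=\{y\in B_1(x)\cap H:(x-y)\cdot e>0\},\qquad v^*(y)=v_k\big(y+2((x-y)\cdot e)\,e\big).
\]
On $D$ the reflection increases $y\cdot\nu$, so it maps $D$ into $B_1(x)\cap H$. Therefore $v^*$ is a $\mu_k$-minimizer in $D$. Moreover, $v_k\le v^*$ on $\pa D$: the two functions agree on the line of reflection, \eqref{eq:arc} applies on the circle, and $v_k=0$ on $\pa H$. Lemma~\ref{lem:compare} gives $v_k\le v^*$ in $D$. Since $v_k=0$ outside $H$, we conclude that
\[
v_k(x-te)\le v_k(x+te)\qquad\text{for }0<t<1 .
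\]
As $x\in B_{1/2}$ was arbitrary, the lemma follows.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}
Let $R=R(M)$ be the radius from Lemma~\ref{lem:onephase}. For a unit vector $\nu$ and $0<\delta\le\pi/6$, consider the open cone
\[
\cone_\delta(\nu)=\{h\in\R^2: h\cdot\nu>|h|\sin\delta\}.
\]
It consists of the positive combinations of the two unit vectors $e^\pm=\nu\sin\delta\pm\nu^\perp\cos\delta$. We call a continuous function $u$ \emph{$\cone_\delta(\nu)$-monotone} in a disc if $u(x)\le u(y)$ for all $x,y$ in the disc with $y-x\in\cone_\delta(\nu)$. For this it suffices that $u$ be non-decreasing in the directions $e^\pm$, since the distribution $\pa_hu$ is linear in $h$.

\begin{proposition}\label{prop:cone}
For each $\delta\in(0,\pi/6]$ there is $\rho_\delta\in(0,R/2)$, depending only on $\delta$ and $M$, with the following property. Let $u\in P_1(M)$ be non-negative in $B_R$, and let $z\in\Gamma(u)\cap B_{R/2}$. Then $u$ is $\cone_\delta(\nu)$-monotone in $B_{\rho_\delta}(z)$ for some unit vector $\nu$, with $\nu=e_1$ if $z\in\Pi$.
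\end{proposition}

\begin{proof}
Suppose that for each large $j$ the conclusion fails with radius $1/j$, for some $u_j$ and $z_j$. By Lemma~\ref{lem:comp} we may pass to a subsequence along which $z_j\to z$ and $u_j\to u$ uniformly in $B_R$, where $u\ge0$ is a minimizer in $B_R^+$. Then $u(z)=0$, so $z\in\pa\{u>0\}$ by \eqref{eq:stable}.

Let $r_k$, $s_k$, $U$ and $\nu$ be given by Proposition~\ref{prop:blowup} for $u$ at $z$. For each $k$, choose $j=j_k\ge k$ so large that
\[
|u_j-u|\le s_k/k\ \text{ in }B_R\qquad\text{and}\qquad B_{1/j}(z_j)\subset B_{r_k/2}(z).
\]
Then $v_k(x)=u_{j_k}(z+r_kx)/s_k$ converges to $U$ uniformly in $B_3$. By \eqref{eq:scale}, Lemma~\ref{lem:reflect} applies to $v_k$ with $e=e^+$ and with $e=e^-$. So for large $k$ the function $u_{j_k}$ is $\cone_\delta(\nu)$-monotone in $B_{r_k/2}(z)$, and hence in $B_{1/j_k}(z_{j_k})$. If $z\in\Pi$, then $\nu=e_1$. If $z\notin\Pi$, then $z_{j_k}\notin\Pi$ for large $k$. In both cases this contradicts the choice of $u_{j_k}$ and $z_{j_k}$.
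\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:onephase} we may assume that $u\ge0$ in $B_R$. If $u$ is $\cone_\delta(\nu)$-monotone in a disc $B\subset B_R$ and $x\in\Gamma\cap B$, then
\begin{equation}\label{eq:pos}
u>0\quad\text{in }B\cap(x+\cone_\delta(\nu)),
\end{equation}
because the cone is open and $x$ is a limit of points where $u>0$. Since $u=0$ on $\Gamma$, it follows that
\begin{equation}\label{eq:chord}
|(x-y)\cdot\nu|\le|x-y|\sin\delta\qquad\text{for all }x,y\in\Gamma\cap B .
\end{equation}

\noindent\textbf{Step 1: $\Gamma$ is a Lipschitz graph.} Apply Proposition~\ref{prop:cone} with $z=0$ and $\delta=\pi/6$, so that the cone is $\{h_1>|h_2|/\sqrt3\}$. Put $r_0=\rho_{\pi/6}/2$. In $Q$ the function $u$ is non-decreasing in $x_1$ and vanishes for $x_1\le0$. By \eqref{eq:pos}, it is positive for $x_1>|x_2|/\sqrt3$. Hence
\[
\{u>0\}\cap Q=\{x\in Q:x_1>g(x_2)\},\qquad 0\le g(t)\le|t|/\sqrt3 .
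\]
The graph of $g$ lies in $\Gamma$, so by \eqref{eq:chord} the function $g$ is Lipschitz with constant $1/\sqrt3$. In particular, its graph is all of $\Gamma\cap Q$.

\noindent\textbf{Step 2: the graph is uniformly $C^1$.} Let $0<\delta\le\pi/6$, and let $T\subset(-r_0,r_0)$ be an interval of length at most $\rho_\delta/2$. The graph over $T$ lies in the disc of radius $\rho_\delta$ around any of its points. By Proposition~\ref{prop:cone} and \eqref{eq:chord}, all its chords make an angle of at most $\delta$ with one fixed line. Their inclinations to the $x_2$-axis lie in $[-\pi/6,\pi/6]$, where $\tan'\le4/3$. So any two difference quotients of $g$ on $T$ differ by at most $3\delta$.

Since $\delta$ is arbitrary, Cauchy's criterion shows that $g$ is differentiable everywhere. Moreover, $|g'|\le1/\sqrt3$ and
\[
|g'(s)-g'(t)|\le3\delta\qquad\text{whenever }|s-t|<\rho_\delta/2 .
\]
This gives a modulus of continuity for $g'$ that depends only on $M$. Finally, $g'(0)=0$ because $g\ge0=g(0)$.
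\end{proof}

\end{document}
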